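\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf Nonlinear Matroid Optimization\\ by the Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berstein, Lee, Maruri-Aguilar, Onn, Riccomagno, Weismantel and Wynn showed that any
function of a fixed number of linear weights, with a fixed number of distinct entries,
can be minimized in polynomial time over the bases of a matroid given by an oracle.
Their proof rests on matroid intersection. We give a short proof directly from the
definition of a matroid. The algorithm runs the greedy algorithm on an explicit list of
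cost vectors, which does not depend on the matroid or on the function, and keeps the best
base found.
\end{abstract}

\section{Introduction}

This article gives an elementary proof of the main theorem of Berstein et al.~\cite{B+},
which concerns the following problem.

\medskip\noindent{\bf Nonlinear Matroid Optimization.}
The input is a matroid $M$ on $N:=\{1,\dots,n\}$, an integer $d\times n$ matrix
$W=(w_{i,j})$ and a function $f:\R^d\to\R$. The {\em profile} $W(B)\in\Z^d$ of a set
$B\subseteq N$ is the sum of the columns of $W$ indexed by $B$. The task is to find a base
$B$ of $M$ for which $f(W(B))$ is least.

\medskip
The rows of $W$ may be viewed as $d$ competing criteria, and $f$ as the rule for trading
them off. Access to $M$ is through an {\em independence oracle}, which tells whether a
given set is independent. Access to $f$ is through a {\em comparison oracle}, which tells
whether $f(u)\le f(v)$ for given $u,v\in\Z^d$. We write $\langle\cdot\rangle$ for binary
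length.

For linear $f$, one run of the greedy algorithm solves the problem. For concave $f$ and
fixed $d$, polynomially many runs suffice \cite{HT,Onn}, since only the vertices of the
convex hull of the profiles of bases need to be reached. For arbitrary $f$ the optimum may
lie inside that hull. The problem nevertheless remains tractable in the following sense.

\begin{theorem}[{\cite[Theorem 1.1]{B+}}]\label{main}
Fix $d$ and $p$. Let $M$ and $f$ be given by oracles as above, and let all entries of $W$
lie among $p$ given integers $a_1,\dots,a_p$. Then an optimal base can be found in time
polynomial in $n$ and $\max\langle a_i\rangle$.
\end{theorem}

Call two elements equivalent if their columns in $W$ are equal. There are $k\le p^d$
classes $N_1,\dots,N_k$, and $W(B)$ is determined by the {\em counts} $|B\cap N_i|$. The
shortest earlier proof we know tries every vector of counts and looks for a base with these
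counts by intersecting $M$ with a partition matroid. This is the core of the proof in
\cite{B+}. It is traced in \cite{ERW} to Papadimitriou and Yannakakis \cite{PY}, and it
also underlies the recent fixed-parameter algorithms of \cite{ERW,LX,LOX}. That argument
leaves its real work to Edmonds' matroid intersection algorithm \cite{Edm}, whose usual
proof needs exchange graphs, shortest augmenting paths and a min-max certificate. One can
instead test the counts by Rado's theorem \cite{Rado} and then extract a base by deleting
elements, but this again puts the difficulty into a cited theorem.

We show that the greedy algorithm is enough. Our whole method is the following.
\begin{quote}
For each $x\in\{0,1,\dots,kn\}^k$, give every $j\in N_i$ the cost
$\lfloor (x_i+j)/n\rfloor$ and compute the greedy base. Return the best of these bases.
\end{quote}
Its correctness follows from two standard properties of the greedy algorithm, which we
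prove, and one extremal choice of $x$. There is no second matroid, no feasibility test and
no self-reduction, and no outside result is used. The proof also gives the following.

\begin{corollary}\label{list}
From a matrix $W$ with $k$ distinct columns one can write down at most $k(kn+1)^{k-1}$ cost
vectors such that, for every matroid on $N$ and every $f$, one of the corresponding greedy
bases is optimal.
\end{corollary}

The ingredients of the argument have a history. Raising the price of whatever is in excess
demand is the ascending auction of Kelso and Crawford \cite{KC}, and part 2 of
Lemma~\ref{greedy} is the well-known gross substitutes property of matroids. Auction and
push-relabel algorithms for matroids appear in \cite{FZ,SI,FM,BT,HK}. Our invariant and our
pigeonhole choice of a cost level come from that line of work; compare in particular
Blikstad and Tu \cite[\S3]{BT}. Bases with prescribed counts are studied in
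\cite{GT,BCG,FS}, and shifting the costs of a whole class is the usual Lagrangian device
for such constraints. The step we have not seen elsewhere is to raise the costs inside each
class one element at a time, in a fixed cyclic order. The state of the auction is then just
$k$ small integers. So the auction need never be run: all its possible states can be listed
in advance.

The second theorem of \cite{B+} allows arbitrary unary weights when the matroid is given by
a matrix.

\begin{theorem}[{\cite[Theorem 1.3]{B+}}]\label{vect}
Fix $d$. If $M$ is the matroid of the columns of a given integer matrix $A$, and $f$ is
given by a comparison oracle, then an optimal base can be found in time polynomial in
$\langle A\rangle$ and $\max|w_{i,j}|$.
\end{theorem}

For completeness we include a shortened proof of this theorem too, but for it we claim no
new idea.

In \S2 we give the definitions and the two properties of the greedy algorithm. In \S3 we
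prove Theorem~\ref{main} and Corollary~\ref{list}. In \S4, which is independent of \S3, we
prove Theorem~\ref{vect}.

\section{Preliminaries and Preparation}

\subsection{Preliminaries}

A {\em matroid} on $N$ is a nonempty family of subsets of $N$, called {\em independent},
with two properties. Subsets of independent sets are independent, and for each
$S\subseteq N$ all maximal independent subsets of $S$ have the same size, denoted
$\rank(S)$. The maximal independent subsets of $N$ are the {\em bases}. We assume $n\ge1$,
and write ${\bf 1}_h$ for the $h$-th unit vector. Running time counts bit operations and
oracle queries.

\subsection{Preparation}

Given a cost vector $c\in\Z^n$, the {\em greedy algorithm} scans $N$ in order of increasing
cost, breaking ties by increasing index. It keeps an element whenever this element and
those already kept form an independent set. Let $G(c)$ be the set of elements kept.

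\begin{lemma}\label{greedy}
The set $G(c)$ is a base, and the following hold.
\begin{enumerate}
\item If $B$ is a base and $T=\{j: c_j\ge t\}$ for some $t$, then
$|G(c)\cap T|\le|B\cap T|$.
\item If $c'\ge c$ coordinatewise, then every $j\in G(c)$ with $c'_j=c_j$ lies in $G(c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element that cannot be added when it is scanned cannot be added later. So for every
initial segment $S$ of the scan, $G(c)\cap S$ is a maximal independent subset of $S$, and
\begin{equation}\label{prefix}
|G(c)\cap S|\ =\ \rank(S).
\end{equation}
Taking $S=N$ shows that $G(c)$ is a base. Taking $S=N\setminus T$ gives
$|G(c)\setminus T|\ge|B\setminus T|$, and part 1 follows since $|G(c)|=|B|$.

For part 2, let $S$ and $S'$ be the sets scanned before $j$ under $c$ and $c'$
respectively, so that $S'\subseteq S$. Extend $G(c')\cap S'$ to a maximal independent
subset $I$ of $S$. As $j\in G(c)$, equation (\ref{prefix}) gives
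$\rank(S\cup\{j\})>\rank(S)=|I|$. Hence $I$ can be enlarged within $S\cup\{j\}$, and only
by $j$. So the subset $(G(c')\cap S')\cup\{j\}$ of $I\cup\{j\}$ is independent, and $j$ is
kept under $c'$.
\end{proof}

\section{Arbitrary Matroids}

Let $N$ be partitioned into classes $N_1,\dots,N_k$, and put $X:=\{0,1,\dots,kn\}^k$. For
$x\in X$ define the cost vector $c^x$ by
\begin{equation}\label{cost}
c^x_j\ :=\ \left\lfloor\frac{x_i+j}{n}\right\rfloor\qquad\text{for } j\in N_i .
\end{equation}
Thus, as $x_i$ grows, the class $N_i$ becomes more expensive one element at a time. We show
that these costs produce every vector of counts that a base can have.

\begin{lemma}\label{counts}
For every matroid on $N$ and every base $B$, there is an $x\in X$ such that
$|G(c^x)\cap N_i|=|B\cap N_i|$ for $i=1,\dots,k$.
\end{lemma}

\begin{proof}
Define the {\em surplus} of class $i$ by $s_i(x):=|G(c^x)\cap N_i|-|B\cap N_i|$. Call
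$x\in X$ {\em good} if
\[
s_i(x)\ge0\quad\text{whenever}\quad x_i>0 .
\]
The zero vector is good. Choose a good $x$ with the largest sum of coordinates. The
surpluses sum to zero, since all bases have the same size, so it suffices to show that none
is positive. Suppose that $s_h(x)>0$.

\smallskip
{\em Case 1: $x_h<kn$.} Put $y:=x+{\bf 1}_h\in X$. Then $c^y\ge c^x$, and the cost of $j$
changes only if $j\in N_h$ and $n$ divides $y_h+j$. There is at most one such $j$. By
part 2 of Lemma~\ref{greedy}, $G(c^y)$ contains all of $G(c^x)$ except possibly this one
element of $N_h$. Hence $s_h(y)\ge s_h(x)-1\ge0$, and $s_i(y)\ge s_i(x)$ for $i\ne h$. So
$y$ is good, contrary to the choice of $x$.

\smallskip
{\em Case 2: $x_h=kn$.} At most $k-1$ coordinates of $x$ are less than $kn$. So for some
$t\in\{1,\dots,k\}$, no coordinate lies in the interval $[(t-1)n,\,tn)$. Put
$J:=\{i:x_i\ge tn\}$, and consider $j\in N_i$. If $i\in J$ then $c^x_j\ge t$. If
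$i\notin J$ then $x_i<(t-1)n$, and so $c^x_j<t$. Thus
$\{j:c^x_j\ge t\}=\bigcup_{i\in J}N_i$, and part 1 of Lemma~\ref{greedy} gives
\[
\sum_{i\in J}s_i(x)\ \le\ 0 .
\]
But every term is nonnegative because $x$ is good, and the term of $h\in J$ is positive.
This is a contradiction.
\end{proof}

The main theorem now follows.

\medskip\noindent{\bf Theorem \ref{main}.}
{\it Fix $d$ and $p$. Let $M$ be given by an independence oracle and $f$ by a comparison
oracle, and let all entries of $W$ lie among $p$ given integers $a_1,\dots,a_p$. Then an
optimal base can be found in time polynomial in $n$ and $\max\langle a_i\rangle$.}

\begin{proof}
Use the following algorithm.

\medskip
\begin{algorithm}[H]
Partition $N$ into the classes $N_1,\dots,N_k$ of elements with equal columns in $W$\;
\For{$x\in\{0,1,\dots,kn\}^k$}{
Compute the costs $c^x$ by (\ref{cost}), the greedy base $G(c^x)$, and its profile\;
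}
{\bf return} a computed base whose profile has the least value of $f$\;
\end{algorithm}
\medskip

Sets with the same counts have the same profile. By Lemma~\ref{counts}, applied to an
optimal base, one of the computed bases is therefore optimal.

Since $k\le p^d$ is bounded by a constant, the number $(kn+1)^k$ of iterations is
polynomial in $n$. Each iteration sorts $n$ costs from $\{0,\dots,k+1\}$, makes $n$
independence queries and adds at most $n$ columns of $W$. One comparison query per
iteration keeps track of the best base so far. The total time is polynomial in $n$ and
$\max\langle a_i\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Let $X_0$ be the set of $x\in X$ with at least one zero coordinate, so that
$|X_0|\le k(kn+1)^{k-1}$. The vectors $c^x$ depend only on $W$, so it suffices to prove
Lemma~\ref{counts} with $X_0$ in place of $X$. The one new point is that $y\in X_0$ in
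Case 1. Since $s_h(x)>0$, some $g\ne h$ has $s_g(x)<0$. As $x$ is good, $y_g=x_g=0$.
\end{proof}

\section{Vectorial Matroids}

Here we follow \cite[\S4]{B+} in using the Cauchy--Binet formula and deletion of elements.
We only replace the interpolation step there by Kronecker's classical substitution of one
large integer. Write $A^j$ for the $j$-th column of $A$, and $A^B$ for the submatrix of
columns indexed by $B$.

\medskip\noindent{\bf Theorem \ref{vect}.}
{\it Fix $d$. If $M$ is the matroid of the columns of a given integer matrix $A$, and $f$
is given by a comparison oracle, then an optimal base can be found in time polynomial in
$\langle A\rangle$ and $\max|w_{i,j}|$.}

\begin{proof}
If $A=0$, the only base is empty. Otherwise discard redundant rows, so that $A$ has
$m\ge1$ rows and rank $m$. Put
\[
q:=1+\max|w_{i,j}|,\qquad b:=2mq+1,\qquad
e_j:=\sum_{i=1}^d(w_{i,j}+q)\,b^{i-1},\qquad e(B):=\sum_{j\in B}e_j .
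\]
For a base $B$, the coordinates of $W(B)$, each increased by $mq$, are the digits of $e(B)$
in radix $b$. So $e(B)<b^d$, and $W(B)$ can be read from $e(B)$. For $S\subseteq N$, the
Cauchy--Binet formula gives
\[
D_S(z)\ :=\ \det\Bigl(\sum_{j\in S}z^{e_j}A^j(A^j)^{\mathsf T}\Bigr)
\ =\ \sum_{B\subseteq S,\ B\text{ a base of }M}\det(A^B)^2\,z^{e(B)} .
\]
The coefficients of this polynomial are nonnegative integers smaller than
$z_0:=1+D_N(1)$. Hence they are the digits of the integer $D_S(z_0)$ in radix $z_0$. The
digit in position $e$ is nonzero exactly when $S$ contains a base $B$ with $e(B)=e$.

Read all profiles of bases from $D_N(z_0)$, and use the comparison oracle to find the
position $e^*$ of a best one. Start with $S:=N$. For $j=1,\dots,n$, delete $j$ from $S$ if
the digit of $D_{S\setminus\{j\}}(z_0)$ in position $e^*$ is nonzero. The final $S$
contains a base $B$ with $e(B)=e^*$. Any $j\in S\setminus B$ would have been deleted in its
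turn, so $S=B$ is an optimal base.

We have used fewer than $b^d$ comparisons and $n+2$ determinants of integer matrices whose
entries have length $O(b^d\log z_0+\langle A\rangle)$. Ranks and determinants of integer
matrices are computable in time polynomial in their binary length \cite[\S3.3]{Sch}, so the
total time is as claimed.
\end{proof}

\end{document}
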